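\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calM}{{\cal M}}
\newcommand{\calT}{{\cal T}}

\begin{document}

\title{Cliques and minimum separators: solutions to two problems of Mader}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-complete graph of connectivity $k$ is called $\ell$-critical if every
set of at most $\ell$ vertices lies in a separator of size $k$. In 1984,
Mader asked whether there is a constant $\ell$ such that every
$\ell$-critical graph contains $K_4$. We prove that every non-complete graph
$G$ has a set of at most $18\,\omega(G)$ vertices that lies in no minimum
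separator, where $\omega(G)$ is the clique number. Hence every
$\ell$-critical graph satisfies
\[
\omega(G)\ >\ \ell/18 .
\]
This answers the question with $\ell=54$, extends the answer to cliques of
every size, and is optimal up to the constant $18$.

In 1988, Mader conjectured that every non-complete graph has a \emph{clique}
that lies in no minimum separator. We disprove this conjecture for every
sufficiently large value of the connectivity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the sets of vertices that fit inside a minimum separator of a graph.
Following Maurer and Slater~\cite{MS77}, a non-complete graph of connectivity
$k$ is \emph{$\ell$-critical} if deleting any $j\le\ell$ vertices lowers the
connectivity by exactly $j$. Equivalently, every set of at most $\ell$
vertices lies in a separator of size $k$. Such graphs are the obstacles to
inductive arguments that delete a few vertices while saving some
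connectivity. Two problems of Mader concern their cliques.

The first asks whether high criticality forces a clique. A theorem of
Thomassen~\cite{Thomassen81} implies that every $2$-critical graph contains a
triangle. The octahedron is $2$-critical and has no $K_4$.

\medskip\noindent{\bf Question (Mader 1984~\cite{Mader84}).}
\emph{Is there an integer $\ell$ such that every $\ell$-critical graph
contains $K_4$?}

\medskip
For the second problem, call a non-complete graph \emph{clique-critical} if
each of its cliques lies in a minimum separator.

\medskip\noindent{\bf Conjecture (Mader 1988~\cite{Mader88}).}
\emph{There is no clique-critical graph.}

\medskip
Both problems are recorded as open in Kriesell's
survey~\cite[Sections 3 and 5]{Kriesell13}, and we know of no later solution.
They are closely linked. The conjecture would give a set of at most $\omega$
vertices that lies in no minimum separator, where $\omega$ is the clique
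number, and so it would answer the question with $\ell=3$. We show that this
consequence is true up to a constant factor, but that the conjecture itself
is false.

The idea behind the first result comes from network design. To approximate
the minimum cost subset $k$-connected subgraph problem,
Laekhanukit~\cite{Laekhanukit11} looks for a few \emph{roots} such that each
deficient cut has a root outside its separator. He groups the cuts into
halo-families, each of which can be served by one root. He then chooses roots
of low \emph{thickness}, that is, roots that fail to serve only a few
families. For minimum separators, a successful set of roots is exactly a
witness that the graph is not highly critical.

Choosing roots one at a time in this way costs a logarithmic factor. That is
acceptable in an approximation algorithm, but Mader's question needs a bound
independent of $k$. We remove the logarithm by enlarging the families and by
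choosing a whole clique of roots at once. A weighted form of thickness shows
that two random cliques serve all but $O(\omega)$ of the families that matter.

\medskip\noindent{\bf Related Work.}
Su proved that an $\ell$-critical graph of connectivity $k$ has
$\ell\le k/2$, and Jord\'an found a short proof; see~\cite{Kriesell13} for
these results and for the wider theory. Mader~\cite{Mader77} showed that a
$3$-critical graph has fewer than $6k^2$ vertices. Cheriyan, Vempala and
Vetta~\cite{CVV03} used this to approximate the minimum cost $k$-connected
spanning subgraph problem. That problem has since been shown to admit a
constant factor approximation by Belgi and Nutov~\cite{BN26}.

The earlier result closest to our first theorem is due to Kortsarz and
Nutov~\cite{KN05}, who introduced the halo decomposition. They proved that an
$\ell$-critical graph on $n$ vertices has $\ell=O(\frac{n}{n-k}\log k)$. Since
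$\frac{n}{n-k}\le\omega$ (Proposition~\ref{prop:basic}), this gives
$\ell=O(\omega\log k)$, which forces no $K_4$ for any fixed $\ell$.

Our counterexample draws on a different subject, the construction of
vertex-partitioned graphs that have no independent transversal; see Szab\'o
and Tardos~\cite{ST06}, Aharoni, Holzman, Howard and
Spr\"ussel~\cite{AHHS15}, and Haxell and Wdowinski~\cite{HW24}.

\section{Preliminaries and Results}
\label{sec:prelim}

All graphs are finite and simple. Let $G=(V,E)$ be a non-complete graph with
$n$ vertices, connectivity $k$ and clique number $\omega$, and put
\[
p=n-k .
\]
Note that $p\ge2$. A \emph{separator} is a set $S\subseteq V$ such that $G-S$
is disconnected, and it is \emph{minimum} if $|S|=k$. For $A\subseteq V$, let
$N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. The
\emph{vertex-complement} of $A$ is $A^*=V\setminus(A\cup N(A))$. For a vertex
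$v$ we write $v^*$ for $\{v\}^*$, the set of non-neighbors of $v$ other than
$v$ itself. Clearly $A\subseteq B$ implies $B^*\subseteq A^*$.

A \emph{fragment} is a set $A$ such that $A$ and $A^*$ are nonempty and
$|N(A)|=k$. The minimum separators are precisely the sets $N(A)$ with $A$ a
fragment. A vertex \emph{hits} a fragment $A$ if it lies in $A\cup A^*$, and a
set of vertices hits $A$ if one of its members does. A \emph{hitting set} is a
set of vertices that hits every fragment, or equivalently, one that lies in no
minimum separator. We call its members \emph{roots}. Let $\tau(G)$ be the
smallest size of a hitting set. Then $G$ is $\ell$-critical if and only if
$\ell<\tau(G)$, and $G$ is clique-critical if and only if no clique is a
hitting set.

Our main results are as follows.

\begin{theorem}
\label{thm:main}
Every non-complete graph $G$ with $n$ vertices, connectivity $k$ and clique
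number $\omega$ satisfies
\[
\tau(G)\ \le\ 6\omega+\frac{12n}{n-k}\ \le\ 18\,\omega .
\]
\end{theorem}

\begin{corollary}
\label{cor:clique}
For every $t\ge2$, every $18(t-1)$-critical graph contains $K_t$. In
particular, every $54$-critical graph contains $K_4$.
\end{corollary}

\begin{theorem}
\label{thm:counter}
For every integer $k\ge 1{,}065{,}024$, there is a clique-critical graph of
connectivity $k$.
\end{theorem}

The corollary is immediate, because an $\ell$-critical graph has
$\ell<\tau(G)\le18\omega$. The linear dependence cannot be improved. In the
complete multipartite graph with $\ell+1$ parts of size two, the minimum
separators are the complements of the parts, so $\tau=\omega=\ell+1$.

The proofs use no outside theorems, but several ingredients are borrowed. The
facts in Section~\ref{sec:fragments} are standard. The plan of hitting cores
and halo-families by roots, and of controlling the choice of roots by
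thickness, is that of~\cite{Laekhanukit11}, which builds on~\cite{KN05}.
Nutov~\cite{Nutov14} earlier used the fact that few large sets can be pairwise
disjoint to avoid a logarithmic number of rounds. Lemma~\ref{lmm:base} is a
small instance of the gluing method of~\cite{HW24}, applied to cycles of
length $1$ modulo $3$, whose relevance to independent transversals appears
in~\cite{AHHS15,HW24}. The new steps are Lemmas~\ref{lmm:two-roots},
\ref{lmm:thickness} and~\ref{lmm:cliques}, and the construction of
Section~\ref{sec:construction}.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:hitting} proves Theorem~\ref{thm:main}.
Section~\ref{sec:counter}, which can be read independently, proves
Theorem~\ref{thm:counter}. Section~\ref{sec:conclusion} lists the questions
that remain.

\section{A small hitting set}
\label{sec:hitting}

Call a fragment $A$ \emph{small} if $|A|\le p/2$. A small fragment is
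\emph{tiny} if $|A|\le p/4$, and \emph{medium} otherwise. We will see that it
suffices to hit the small fragments, and we do so in three stages.

The first stage packs disjoint medium fragments. There is room for only
$O(\omega)$ of them, and Section~\ref{sec:halo} shows that two roots hit all
the tiny fragments that meet any one of them. The other tiny fragments lie
inside pairwise disjoint maximal ones, which may be very numerous. The second
stage deals with these by means of the thickness bound of
Section~\ref{sec:thickness} and the random cliques of
Section~\ref{sec:random}. The third stage hits the medium fragments through
their cores. Section~\ref{sec:assemble} puts the stages together.

\subsection{Fragments and cores}
\label{sec:fragments}

Say that two sets of vertices are \emph{apart} if they are nonempty and
disjoint and no edge joins them.

\begin{proposition}
\label{prop:basic}
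The following hold.
\begin{itemize}
\item[(a)] If $A$ and $B$ are apart, then $|A|+|B|\le p$. Equality holds if
and only if $A$ is a fragment and $B=A^*$.
\item[(b)] Every vertex $v$ has $|v^*|\le p-1$. If $v$ lies in a fragment $A$,
then $A^*\subseteq v^*$ and $|v^*\setminus A^*|\le|A|-1$.
\item[(c)] $n\le\omega p$.
\end{itemize}
\end{proposition}

\begin{proof}
If $A$ and $B$ are apart, then $B\subseteq A^*$ and $N(A)$ is a separator.
Thus $|A|+|B|\le|A|+|A^*|=n-|N(A)|\le p$, with equality exactly when $B=A^*$
and $|N(A)|=k$. This proves (a).

Every vertex has degree at least $k$, so $|v^*|\le p-1$. If $v\in A$, then
$A^*\subseteq v^*$ and $|A^*|=p-|A|$, which gives (b).

For (c), let $Q$ be a maximal clique. Every vertex lies in $\{v\}\cup v^*$ for
some $v\in Q$. Hence $n\le|Q|\,p$ by (b).
\end{proof}

The inequality in (a) is symmetric in $A$ and $B$. So, if $A$ is a fragment,
then $A^*$ is a fragment and $(A^*)^*=A$. One of $A$ and $A^*$ is small, and
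they are hit by the same vertices. Therefore a set that hits all small
fragments is a hitting set.

\begin{lemma}[Uncrossing Lemma]
\label{lmm:uncross}
Let $A$ and $B$ be fragments with $A\cap B\ne\emptyset$. Suppose that
$A^*\cap B^*\ne\emptyset$, which is always the case when $A$ and $B$ are small.
Then $A\cap B$ and $A\cup B$ are fragments, and
\[
(A\cap B)^*=A^*\cup B^*,\qquad (A\cup B)^*=A^*\cap B^* .
\]
\end{lemma}

\begin{proof}
Let $v\in A\cap B$. If $A$ and $B$ are small, then $A^*$ and $B^*$ are subsets
of $v^*$ of size at least $p/2$ each. They intersect because $|v^*|\le p-1$.

Now assume $A^*\cap B^*\neq\emptyset$. The sets $A\cap B$ and $A^*\cup B^*$ are
apart, and so are $A\cup B$ and $A^*\cap B^*$. The sizes of these four sets add
up to $|A|+|B|+|A^*|+|B^*|=2p$. Hence both pairs attain equality in
Proposition~\ref{prop:basic}(a).
\end{proof}

Given $R\subseteq V$, an \emph{$R$-core} is an inclusionwise minimal member of
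the family of small fragments that $R$ does not hit.

\begin{lemma}[Disjointness Lemma]
\label{lmm:cores}
For every $R\subseteq V$, the $R$-cores are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that the $R$-cores $A$ and $B$ intersect. By Lemma~\ref{lmm:uncross},
$A\cap B$ is a small fragment with vertex-complement $A^*\cup B^*$. As $R$
avoids $A$, $A^*$ and $B^*$, it does not hit $A\cap B$. Minimality gives
$A=A\cap B=B$.
\end{proof}

\subsection{Hitting a halo-family with two roots}
\label{sec:halo}

For a small fragment $M$, we define the \emph{halo-family} of $M$ to be the
family of all tiny fragments that intersect $M$. Unlike the halo-families
of~\cite{KN05,Laekhanukit11}, it is not restricted to sets that contain a
single core. One root may not be enough for it, but two always are.

\begin{lemma}
\label{lmm:two-roots}
For every small fragment $M$, there is a set of at most two vertices that hits
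every member of the halo-family of $M$.
\end{lemma}

\begin{proof}
If every member $A$ of the halo-family is contained in $M$, then
$M^*\subseteq A^*$ for all of them, and any vertex of $M^*$ will do. Assume
that this is not the case.

Let $A$ be any member of the halo-family. By Lemma~\ref{lmm:uncross},
$A\cup M$ is a fragment. It exceeds $M$ by fewer than $p/4$ vertices, since $A$
is tiny and meets $M$. So some fragment properly contains $M$, and a smallest
such fragment $L$ satisfies $0<|L\setminus M|<p/4$. We have $L^*\subseteq M^*$
and $|M^*\setminus L^*|=|L\setminus M|$. Choose
\[
x\in M^*\setminus L^*\qquad\text{and}\qquad y\in L\setminus M .
\]

We claim that $\{x,y\}$ hits every member $A$ of the halo-family. Put
$B=A\cup M$. Each of $B^*$ and $L^*$ is a subset of $M^*$ that omits fewer than
$p/4$ of its vertices. Since $|M^*|\ge p/2$, the sets $B^*$ and $L^*$
intersect. By Lemma~\ref{lmm:uncross}, $B\cap L$ is a fragment with
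vertex-complement $B^*\cup L^*$. It lies between $M$ and $L$, so it equals one
of them by the choice of $L$.

If $B\cap L=L$, then $y\in B\setminus M\subseteq A$. If $B\cap L=M$, then
$x\in M^*=B^*\cup L^*$, and hence $x\in B^*\subseteq A^*$.
\end{proof}

\subsection{Thickness of vertices}
\label{sec:thickness}

In this section and the next, $M_1,\dots,M_q$ are pairwise disjoint fragments.
We write $s_i=|M_i|$ and number the fragments so that
$s_1\ge s_2\ge\dots\ge s_q$. Let $U$ be their union.

Suppose that we build a clique by visiting these fragments in order, and that
we have put a vertex $y\in M_j$ into it. For a later fragment $M_i$ there are
two possibilities. If $y\in M_i^*$, then $M_i$ is already hit. Otherwise $y$
does not hit $M_i$, and it also prevents its non-neighbors in $M_i$ from
joining the clique. To measure this damage, define for $y\in M_j$
\[
d_i(y)=
\begin{cases}
|M_i\cap y^*| & \text{if } i>j \text{ and } y\notin M_i^*,\\
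0 & \text{otherwise.}
\end{cases}
\]
The \emph{thickness} of $y$ is $\theta(y)=\sum_{i=1}^q d_i(y)$.

\begin{lemma}
\label{lmm:thickness}
The following bounds hold.
\begin{itemize}
\item[(a)] For every $i$, we have $\sum_{y\in U}d_i(y)\le s_i^2$.
\item[(b)] For every $j$ and every $y\in M_j$, we have $\theta(y)\le2s_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum in (a) is at most the number of pairs $(v,y)$ with $v\in M_i$ and
$y\in v^*\setminus M_i^*$. By Proposition~\ref{prop:basic}(b), each $v$ is in
at most $s_i-1$ such pairs.

For (b), note that every vertex counted by $\theta(y)$ is a non-neighbor of
$y$ and is counted once. At most $s_j-1$ of these vertices lie outside $M_j^*$,
by Proposition~\ref{prop:basic}(b). Let
\[
I=\{i>j:\ y\notin M_i^*\ \text{ and }\ M_i\cap M_j^*\ne\emptyset\}.
\]
It remains to prove that $\sum_{i\in I}|M_i\cap M_j^*|\le s_j$.

For $i\in I$, put $D_i=M_j\cap M_i^*$. The sets $M_i\cap M_j^*$ and
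$M_i^*\cup M_j$ are apart, so
\[
|M_i\cap M_j^*|+(p-s_i)+(s_j-|D_i|)\ \le\ p .
\]
As $s_i\le s_j$, this gives $|M_i\cap M_j^*|\le|D_i|$. In particular, $D_i$ is
nonempty. Applying Lemma~\ref{lmm:uncross} to $M_j$ and $M_i^*$, we find that
$D_i$ is a fragment with $D_i^*=M_j^*\cup M_i$.

Suppose that $D_i$ and $D_h$ intersect for two distinct $i,h\in I$. Since
$M_i$ and $M_h$ are disjoint, $D_i^*\cap D_h^*=M_j^*$. By
Lemma~\ref{lmm:uncross}, $D_i\cup D_h$ is a fragment with vertex-complement
$M_j^*$, and so $D_i\cup D_h=M_j$. This is impossible, because $y$ lies in
neither $M_i^*$ nor $M_h^*$. Thus the sets $D_i$ are pairwise disjoint subsets
of $M_j$, and
\[
\sum_{i\in I}|M_i\cap M_j^*|\ \le\ \sum_{i\in I}|D_i|\ \le\ s_j . \qedhere
\]
\end{proof}

\subsection{Choosing roots by random cliques}
\label{sec:random}

A root in $M_i^*$ hits not only $M_i$ but also every fragment contained in
$M_i$. The next lemma provides such roots for all $i$, with a bound that does
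not depend on $q$.

\begin{lemma}
\label{lmm:cliques}
There is a set of at most $6\omega$ vertices that intersects each of
$M_1^*,\dots,M_q^*$.
\end{lemma}

\begin{proof}
Choose $x_i\in M_i$ uniformly at random, independently for all $i$. Start with
$Q=\emptyset$. For $i=1,\dots,q$ in turn, add $x_i$ to $Q$ if it is adjacent to
all the current members of $Q$. The final set $Q$ is a clique. For $y\in U$,
let $\pi(y)=\Pr[y\in Q]$. Then
\begin{equation}
\label{eq:marginals}
\pi(y)\le\frac1{s_j}\quad\text{for } y\in M_j,
\qquad\text{and}\qquad
\sum_{y\in U}\pi(y)\le\omega .
\end{equation}

Let $\varepsilon_i$ be the probability that $Q$ does not hit $M_i$. In that
event $x_i\notin Q$, so there are $j<i$ and $y\in Q\cap M_j$ with $x_i\in y^*$.
Moreover $y\notin M_i^*$, since otherwise $Q$ would hit $M_i$. For fixed $j<i$
and $y\in M_j$, the event $y\in Q$ is determined by $x_1,\dots,x_j$ and is
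therefore independent of $x_i$. The union bound gives
\[
\varepsilon_i\ \le\ \sum_{y\in U}\pi(y)\,\frac{d_i(y)}{s_i}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lmm:thickness}(a),
\[
\varepsilon_i^2\ \le\
\Bigl(\sum_{y\in U}\frac{d_i(y)}{s_i^2}\Bigr)
\Bigl(\sum_{y\in U}\pi(y)^2d_i(y)\Bigr)
\ \le\ \sum_{y\in U}\pi(y)^2d_i(y).
\]
Lemma~\ref{lmm:thickness}(b) and~\eqref{eq:marginals} show that
$\pi(y)\theta(y)\le2$ for all $y\in U$. Summing over $i$, we obtain
\[
\sum_{i=1}^q\varepsilon_i^2\ \le\ \sum_{y\in U}\pi(y)^2\theta(y)
\ \le\ 2\sum_{y\in U}\pi(y)\ \le\ 2\omega .
\]

The left-hand side is the expected number of fragments $M_i$ that are hit by
neither of two independent copies of $Q$. Hence there are cliques $Q_1$ and
$Q_2$ such that $W=Q_1\cup Q_2$ hits all but at most $2\omega$ of the $M_i$.

If $W$ avoids $M_i^*$, then either $W$ does not hit $M_i$, or $W$ meets $M_i$.
The first case occurs for at most $2\omega$ indices. So does the second,
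because $|W|\le2\omega$ and the $M_i$ are disjoint. For each such index, add
one vertex of $M_i^*$ to $W$. The resulting set has at most $6\omega$ vertices.
\end{proof}

\subsection{A hitting set of size at most $18\omega$}
\label{sec:assemble}

Algorithm~\ref{algo:hitting} combines the three stages.

\begin{algorithm}[ht]
\caption{Construction of a hitting set}
\label{algo:hitting}
\begin{algorithmic}
\State Choose an inclusionwise maximal family $\calM$ of pairwise disjoint
  medium fragments.
\State $R_1\leftarrow$ the union, over $M\in\calM$, of the sets given by
  Lemma~\ref{lmm:two-roots}. \Comment{(first stage)}
\State $\calT\leftarrow$ the tiny fragments that intersect no member of
  $\calM$.
\State $R_2\leftarrow$ the set given by Lemma~\ref{lmm:cliques} for the maximal
  members of $\calT$. \Comment{(second stage)}
\State $R_3\leftarrow$ one vertex from each $(R_1\cup R_2)$-core.
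  \Comment{(third stage)}
\State \Return $R_1\cup R_2\cup R_3$.
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis}

We first check that the second stage is well defined.

\begin{lemma}
\label{lmm:maximal}
The inclusionwise maximal members of $\calT$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be maximal members that intersect. By Lemma~\ref{lmm:uncross},
$A\cup B$ is a fragment. It has at most $p/2$ vertices and intersects no member
of $\calM$. It is not medium, for then it could be added to $\calM$. So
$A\cup B\in\calT$, and $A=A\cup B=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tiny fragment outside $\calT$ belongs to the halo-family of some
$M\in\calM$, so it is hit by $R_1$. A fragment $A\in\calT$ is contained in a
maximal member $M$ of $\calT$. The set $R_2$ meets $M^*\subseteq A^*$, so it
hits $A$. Thus $R_1\cup R_2$ hits all tiny fragments, and every
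$(R_1\cup R_2)$-core is medium. A small fragment that is not hit by
$R_1\cup R_2$ contains such a core, and hence contains a vertex of $R_3$.
Therefore $R_1\cup R_2\cup R_3$ is a hitting set.

A family of pairwise disjoint medium fragments has fewer than $4n/p$ members.
This applies to $\calM$, and by Lemma~\ref{lmm:cores} it applies to the
$(R_1\cup R_2)$-cores. Consequently
\[
|R_1|+|R_2|+|R_3|\ \le\ \frac{8n}{p}+6\omega+\frac{4n}{p}.
\]
Finally, $n/p\le\omega$ by Proposition~\ref{prop:basic}(c).
\end{proof}

\section{Existence of clique-critical graphs}
\label{sec:counter}

To prove Theorem~\ref{thm:counter}, we construct the complement $H$ of the
desired graph $G$. A \emph{biclique} of $H$ is a pair $(X,Y)$ of disjoint
nonempty vertex sets such that each vertex of $X$ is adjacent to each vertex
of $Y$. Edges inside $X$ or inside $Y$ are allowed. The \emph{size} of the
biclique is $|X|+|Y|$.

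The separators of $G$ are exactly the sets $V\setminus(X\cup Y)$, where $(X,Y)$
is a biclique of $H$. The cliques of $G$ are the independent sets of $H$. So
we need a graph in which no independent set meets all the bicliques of maximum
size.

Section~\ref{sec:base} gives a small graph that has no large bicliques and no
independent transversal. Section~\ref{sec:construction} turns it into a gadget
that keeps a chosen vertex out of any independent set that meets all maximum
bicliques, and attaches such a gadget to every vertex of one maximum biclique.
Section~\ref{sec:verify} verifies the construction.

\subsection{Eight triples without an independent transversal}
\label{sec:base}

\begin{lemma}
\label{lmm:base}
There is a graph $F$ whose vertex set is partitioned into triples
$T_1,\dots,T_8$ such that
\begin{itemize}
\item[(a)] $F$ has maximum degree two, and every biclique of $F$ has size at
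most three;
\item[(b)] no independent set of $F$ meets all eight triples.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a $7$-cycle with vertices $0,1,\dots,6$ in cyclic order, partitioned
into
\[
X=\{0,2\},\qquad Y=\{4,6\},\qquad Z=\{1,3,5\}.
\]
No independent set meets all of $X$, $Y$ and $Z$. Indeed, the vertex $1$ is
adjacent to all of $X$, and $5$ is adjacent to all of $Y$. The vertex $3$
excludes $2$ and $4$, which leaves only the adjacent vertices $0$ and $6$.

Let $F$ be the disjoint union of a path $u\,w\,v$ with middle vertex $w$ and
three $7$-cycles, whose classes we denote by $X_h,Y_h,Z_h$ for $h=1,2,3$. Write
$Y_2=\{y,y'\}$. The triples are
\[
\begin{array}{lll}
X_1\cup\{u\}, & Y_1\cup\{v\}, & Z_1,\\
X_2\cup\{w\}, & & Z_2,\\
X_3\cup\{y\}, & Y_3\cup\{y'\}, & Z_3 .
\end{array}
\]
Part (a) holds because $F$ has maximum degree two and no $4$-cycle.

Suppose that an independent set $I$ meets all the triples. It cannot meet all
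of $X_1,Y_1,Z_1$, so by the first row it contains $u$ or $v$. Hence
$w\notin I$, and by the second row $I$ meets $X_2$ and $Z_2$. It cannot meet
all of $X_3,Y_3,Z_3$, so by the third row it contains $y$ or $y'$. Now $I$
meets $X_2$, $Y_2$ and $Z_2$, a contradiction.
\end{proof}

\subsection{The construction}
\label{sec:construction}

Put $m=83$ and $p=3m+9=258$. Fix an integer $k\ge16p^2=1{,}065{,}024$.

\medskip\noindent{\bf Units:}
Replace each vertex of $F$ by $m$ pairwise non-adjacent copies, and join two
copies whenever their originals are adjacent. We call these copies the
\emph{base} vertices. Let $B_i$ be the set of the $3m$ copies of vertices in
$T_i$. For $i=1,\dots,8$, add a set $A_i$ of nine new vertices, and join each
of them to all of $B_i$. Declare one vertex of each $A_i$ \emph{special} and
the other eight \emph{plain}. The resulting graph is a \emph{unit}. It has
$8p$ vertices.

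\medskip\noindent{\bf The graph $H$:}
Start with a complete bipartite graph whose sides $C$ and $C'$ have $129$
vertices each. We call these $p$ vertices \emph{central}. For each central
vertex $x$, do the following.
\begin{itemize}
\item[(1)] Add two new units. We call each the \emph{partner} of the other.
\item[(2)] Join every special vertex of one unit to every special vertex of
its partner.
\item[(3)] Join $x$ to the set $P_x$ of the $128$ plain vertices of the two
units.
\end{itemize}
Finally, add $k-16p^2$ isolated vertices. The graph $H$ has $p+k$ vertices.

The \emph{blocks} of $H$ are the set $C\cup C'$ and the sets $A_i\cup B_i$ of
all the units. Each block is the vertex set of a biclique of size $p$. The
table lists the neighborhoods in $H$, for a unit attached to $x$. The roles of
$C$ and $C'$ are symmetric.
\[
\begin{array}{l|l|l}
\text{vertex} & \text{neighbors} & \text{degree}\\ \hline
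x\in C & C'\cup P_x & 257\\
\text{plain, in } A_i & B_i\cup\{x\} & 250\\
\text{special, in } A_i & B_i\text{ and the special vertices of the partner}
   & 257\\
\text{base, in } B_i & A_i\text{ and at most $2m$ base vertices of its unit}
   & \le175
\end{array}
\]

\subsection{Verification}
\label{sec:verify}

\begin{lemma}
\label{lmm:biclique}
Every biclique of $H$ has size at most $p$.
\end{lemma}

\begin{proof}
A biclique that consists of base vertices lies in one unit, and the originals
of its vertices form a biclique of $F$. By Lemma~\ref{lmm:base}(a),
\begin{equation}
\label{eq:base}
\text{a biclique of base vertices has size at most }3m .
\end{equation}
Now let $(X,Y)$ be any biclique of $H$. All degrees are at most $p-1$, so we
may assume that $|X|,|Y|\ge2$. In view of~\eqref{eq:base}, there are two cases
to consider.

\medskip\noindent\emph{Case 1: the biclique contains a central vertex.}
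By symmetry, let $x\in X\cap C$. Then $Y\subseteq C'\cup P_x$.

Suppose that $Y$ contains a vertex $y\in C'$. Then $X\subseteq C\cup P_y$. The
only common neighbor of $x$ and a vertex of $P_y$ is $y$. As $|Y|\ge2$, we get
$X\subseteq C$. Two distinct vertices of $C$ have common neighborhood $C'$, so
$Y\subseteq C'$, and the size is at most $p$.

Otherwise $Y\subseteq P_x$. Take a vertex of $Y$, and let $A_i$ be the set
containing it. Then $X\subseteq B_i\cup\{x\}$, and $X$ meets $B_i$ because
$|X|\ge2$. Hence $Y$ consists of plain vertices of $A_i$. The size is at most
$(3m+1)+8=p$.

\medskip\noindent\emph{Case 2: the biclique has no central vertex, and meets
a set $A_i$ of some unit.}
By symmetry, assume that $X$ meets $A_i$. Let $S$ and $S'$ be the sets of
special vertices of this unit and of its partner. Then $Y\subseteq B_i\cup S'$.
A vertex of $B_i$ and a vertex of $S'$ have only one common neighbor, the
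special vertex of $A_i$. Since $|X|\ge2$, either $Y\subseteq S'$ or
$Y\subseteq B_i$.

If $Y\subseteq S'$, then $X\subseteq S$, because two distinct vertices of $S'$
have common neighborhood $S$. The size is then at most $16$.

If $Y\subseteq B_i$, then $X_0=X\setminus A_i$ consists of base vertices. We
have $|X_0|+|Y|\le3m$. This follows from~\eqref{eq:base} when
$X_0\ne\emptyset$, and from $|B_i|=3m$ otherwise. So the size is at most
$9+3m=p$.
\end{proof}

\begin{lemma}
\label{lmm:no-transversal}
No independent set of $H$ meets every block.
\end{lemma}

\begin{proof}
Suppose that an independent set $I$ meets every block. Then $I$ contains a
central vertex $x$. By step~(3), $I$ contains no plain vertex of the two units
attached to $x$. By step~(2), at least one of these units has no special vertex
in $I$. In this unit, $I$ avoids all of $A_1,\dots,A_8$, and so it meets all of
$B_1,\dots,B_8$. The originals of the base vertices of this unit that lie in
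$I$ form an independent set of $F$ that meets all eight triples. This
contradicts Lemma~\ref{lmm:base}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G=(V,E)$ be the complement of $H$. It is not complete, and it has $p+k$
vertices. By Lemma~\ref{lmm:biclique}, every separator of $G$ has at least $k$
vertices. For each block $W$, the set $V\setminus W$ is a separator with
exactly $k$ vertices. So $G$ has connectivity $k$.

Let $Q$ be a clique of $G$. It is independent in $H$, so by
Lemma~\ref{lmm:no-transversal} it avoids some block $W$. Then $Q$ is contained
in the minimum separator $V\setminus W$.
\end{proof}

\section{Conclusions and Discussions}
\label{sec:conclusion}

In every non-complete graph, some set of $O(\omega)$ vertices lies in no
minimum separator, but such a set cannot always be chosen to be a clique. The
first statement answers Mader's question of 1984, and the second refutes his
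conjecture of 1988.

We have not tried to optimize the constants. The least $c$ such that
$\tau\le c\,\omega$ holds for all non-complete graphs lies between $1$ and
$18$, and the least $\ell$ that forces $K_4$ lies between $3$ and $54$.
Theorem~\ref{thm:counter} does not rule out the inequality $\tau\le\omega$,
which would give $\ell=3$. We also do not know the smallest connectivity of a
clique-critical graph. Finally, the two theorems suggest a repaired form of
Mader's conjecture: is there an absolute constant $r$ such that every
non-complete graph has $r$ cliques whose union lies in no minimum separator?

\begin{thebibliography}{99}

\bibitem{AHHS15}
R.~Aharoni, R.~Holzman, D.~Howard and P.~Spr\"ussel.
Cooperative colorings and independent systems of representatives.
\emph{Electron. J. Combin.}, 22(2), 2015.

\bibitem{BN26}
A.~Belgi and Z.~Nutov.
Constant-factor approximations for minimum-cost $k$-connected spanning
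subgraphs. arXiv:2612.09940, 2026.

\bibitem{CVV03}
J.~Cheriyan, S.~Vempala and A.~Vetta.
An approximation algorithm for the minimum-cost $k$-vertex connected subgraph.
\emph{SIAM J. Comput.}, 32(4):1050--1055, 2003.

\bibitem{HW24}
P.~Haxell and R.~Wdowinski.
Constructing graphs with no independent transversals.
\emph{Electron. J. Combin.}, 31(2), 2024.

\bibitem{KN05}
G.~Kortsarz and Z.~Nutov.
Approximating $k$-node connected subgraphs via critical graphs.
\emph{SIAM J. Comput.}, 35(1):247--257, 2005.

\bibitem{Kriesell13}
M.~Kriesell.
Minimal connectivity.
In \emph{Topics in Structural Graph Theory}, Cambridge University Press, 2013.
arXiv:1101.2357.

\bibitem{Laekhanukit11}
B.~Laekhanukit.
An improved approximation algorithm for the minimum cost subset $k$-connected
subgraph problem. arXiv:1104.3923, 2011.

\bibitem{Mader77}
W.~Mader.
Endlichkeitss\"atze f\"ur $k$-kritische Graphen.
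\emph{Math. Ann.}, 229:143--153, 1977.

\bibitem{Mader84}
W.~Mader.
On $k$-critically $n$-connected graphs.
In \emph{Progress in Graph Theory}, pages 389--398. Academic Press, 1984.

\bibitem{Mader88}
W.~Mader.
Generalizations of critical connectivity of graphs.
\emph{Discrete Math.}, 72:267--283, 1988.

\bibitem{MS77}
S.~B. Maurer and P.~J. Slater.
On $k$-critical, $n$-connected graphs.
\emph{Discrete Math.}, 20:255--262, 1977.

\bibitem{Nutov14}
Z.~Nutov.
Approximating minimum-cost edge-covers of crossing biset-families.
arXiv:1207.4366, 2012.

\bibitem{ST06}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica}, 26(3):333--351, 2006.

\bibitem{Thomassen81}
C.~Thomassen.
Nonseparating cycles in $k$-connected graphs.
\emph{J. Graph Theory}, 5:351--354, 1981.

\end{thebibliography}

\end{document}
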